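# INITIAL DATA AND THE END STATE OF GRAVITATIONAL COLLAPSE WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

## Abstract

Regular spherical density and pressure profiles are known to admit evolutions, subject to the weak energy condition, that end in a black hole and others that end in a locally naked singularity. We prove that both outcomes occur without any symmetry, in every spacetime dimension from four on, with the entire Cauchy data held fixed. The weak condition can be replaced by the dominant condition, the strong condition, positivity of the pressures, or any other convex energy condition that allows dust. Given one evolution obeying the condition, we only need the condition to hold strictly at one point. The naked singularity has strong curvature and is visible to distant observers, although the metric is changed only in an arbitrarily small ball. The black hole evolution is globally hyperbolic. For equations of state that soften at high density, both outcomes occur with an arbitrarily small relative departure from the equation of state.

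## 1. INTRODUCTION

How far the initial state of a matter cloud decides its fate was examined by Joshi and Dwivedi [1] for spherically symmetric type I matter. They showed that given density and pressure profiles can be evolved to either a black hole or a naked singularity, subject to the weak energy condition. In their explicit cloud models the outcome is selected through the initial velocity, and the visibility established is local. They also outlined an argument for fixed velocity, and asked what happens away from spherical symmetry.

The spherical analysis has since been extended to all dimensions [2], and the genericity of both outcomes has been studied [3]. Criteria for the naked singularities to be strong are given in [4]. In the families treated there they can be met in dimensions four and five, but not higher. Naked singularities are also known in homothetic spacetimes obeying the dominant and strong energy conditions [5], in quasi-spherical dust [6], and for the scalar field, Euler and vacuum equations [7]. In those examples the data are constructed together with the singularity.

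Our purpose is to treat data that are given in advance and have no symmetry. As in [1], an evolution means a metric which induces the data and whose Einstein tensor obeys an energy condition. We fix the spatial metric, the second fundamental form and the whole stress-energy tensor, so the velocities are fixed too. Starting from any evolution in which the condition holds strictly somewhere, we construct two others. One differs from it in a small ball and has a strong curvature singularity, visible from any prescribed event in the future of the centre of the ball. The other differs from it in a thin tube, and has a singularity covered by trapped surfaces and no naked singularity. Inside a stationary star, the black hole can be continued for all time under the dominant energy condition.

The first construction averages the Newtonian isothermal sphere over boosts. The second inserts a small Lemaître–Tolman–Bondi core [8]. Absorbing gluing errors in a strict curvature inequality is an idea familiar from Gromov–Lawson surgery [9], and our logarithmic cutoff is the device used by Bär and Hanke [10] to prove Gromov's local flexibility lemma. Hintz [11] glues small vacuum black holes along timelike geodesics. There the hole is already present in the data, while here it forms from unchanged data.

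## 2. EINSTEIN EQUATIONS AND ENERGY CONDITIONS

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $n+1\ge4$, with a smooth spacelike Cauchy surface $\Sigma$. By [12] there is a smooth function $\tau$ with timelike gradient and zero set $\Sigma$, which increases from $-\infty$ to $\infty$ along every inextendible causal curve. We use units in which $G_{ab}=T_{ab}$. The Minkowski metric is $\eta$, and $|\cdot|$ is the Euclidean norm of coordinate components.

Call a set $C$ of symmetric tensors on Minkowski space *admissible* if it is an open, convex, Lorentz invariant cone whose closure contains the dust tensors $u\otimes u$, for $u$ unit timelike. A metric *satisfies $C$* at a point if its Einstein tensor, in an orthonormal frame, lies in $C$. The strict forms of the usual conditions are examples:

$$
\begin{array}{ll}
\text{null:}&\rho+p_i>0,\\
\text{weak:}&\rho+p_i>0,\quad \rho>0,\\
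\text{dominant:}&|p_i|<\rho,\\
\text{strong:}&\rho+p_i>0,\quad (n-2)\rho+\sum p_i>0,\\
\text{gas:}&p_i>0,\quad \sum p_i<\rho .
\end{array}\tag{1}
$$

Here $T$ is of type I, with density $\rho$ and principal pressures $p_i$. Convexity is clear from the invariant forms. These are, in order, $T(X,X)>0$ for null $X$; the same for causal $X$; $T(X,Y)>0$ for future causal $X,Y$; $\mathrm{Ric}(X,X)>0$ for causal $X$; and positive definiteness of $T$ together with negative trace.

We shall use four elementary facts.

**(a)** Let $w\ge0$ be a nonzero integrable function of compact support on the future unit hyperboloid, with invariant measure $du$. Then

$$\int w(u)\,u\otimes u\,du\in C .\tag{2}$$

Otherwise some linear functional $\ell\ne0$ is nonnegative on $C$ and nonpositive on the integral. The analytic function $\ell(u\otimes u)\ge0$ then vanishes on a set of positive measure, and so identically. This is impossible, since the dust tensors span all symmetric tensors.

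Rotation invariant weights show that $C$ contains every perfect fluid with $0<np<\rho$. Concentrated weights show that a finite intersection of admissible cones is admissible, so several conditions can be imposed at once.

**(b)** For each compact $Q\subset C$ there is an $e>0$ with the following property. Every tensor within $e$ of the convex hull of $Q$ satisfies $C$ relative to every metric within $e$ of $\eta$. This holds because the hull is a compact subset of the open set $C$.

**(c)** In coordinates the Einstein tensor has the form

$$G(g)=A(g)\,\partial^2g+B(g)(\partial g,\partial g),\tag{3}$$

with $A$ and $B$ smooth. Its linearization at $\eta$ is $\mathcal Lh=A(\eta)\partial^2h$.

Let $g'$ and $g''=g'+h$ be close to $\eta$, with bounded first and second derivatives, and let $0\le\chi\le1$. Put
$$E=(1+|\partial\chi|)(|h|+|\partial h|)+|\partial^2\chi|\,|h| .$$
The metric $g'+\chi h$ and its first derivatives differ from those of $g'$ and $g''$ by $O(E)$. Its second derivatives are $(1-\chi)\partial^2g'+\chi\,\partial^2g''+O(E)$. Hence, for $E\le1$,

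$$G(g'+\chi h)=(1-\chi)G(g')+\chi G(g'')+O(E).\tag{4}$$

**(d)** Suppose $g$ and $\tau$ are changed to $\hat g$ and $\hat\tau$ inside a closed set $V$, on which the sublevel sets of $\hat\tau$ are compact. Let $\hat g$ be smooth, with $d\hat\tau$ timelike, off a closed set $Z\subset V$. If $\hat\tau$ is bounded below on a past-inextendible causal curve in $M\setminus Z$, then the curve accumulates on $Z$ and nowhere else.

Indeed, $\hat\tau$ converges along the curve, and near a regular point $|dx|\le \text{const}\,|d\hat\tau|$ along causal curves. A regular accumulation point would therefore be an endpoint. With no accumulation point at all, the curve would eventually stay outside $V$, and $\tau$ would tend to $-\infty$ along it.

## 3. MATTER FOCUSED AT A POINT

We begin in Minkowski space. For a future unit timelike vector $u$ put

$$d_u(x)^2=\eta(x,x)+\eta(u,x)^2,\qquad N_u=-\frac{2}{n-2}\big(\eta+(n-1)\,u\otimes u\big).\tag{5}$$

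Thus $d_u$ is the distance from the line $\mathbb Ru$ in the rest frame of $u$. The trace reverse of $N_u\log d_u$ is
$$\bar h=-\frac{2(n-1)}{n-2}\,(\log d_u)\,u\otimes u .$$
It is divergence free, so the linearized Einstein tensor is $-\frac12\Box\bar h$. In $\mathbb R^n$ with $n\ge3$ we have $\Delta\log d=(n-2)d^{-2}$ as distributions. Therefore

$$\mathcal L(N_u\log d_u)=(n-1)\,d_u^{-2}\,u\otimes u .\tag{6}$$

This field is singular along a whole line. Averaging over $u$ leaves only the point common to all the lines. Take a smooth, nonzero $f\ge0$ of compact support and define

$$H_0(x)=\int N_u\log d_u(x)\,f(u)\,du,\qquad K(x)=(n-1)\int \frac{u\otimes u}{d_u(x)^2}\,f(u)\,du .\tag{7}$$

Both fields are smooth for $x\ne0$. If $x$ is not timelike, $d_u(x)$ is bounded away from zero on the support of $f$, and this is immediate. Near a timelike point write $x=s\Lambda e_0$, where $e_0=\partial/\partial x^0$, and the number $s\neq0$ and the boost $\Lambda$ depend smoothly on $x$. The substitution $u=\Lambda u'$ gives $d_u(x)=|s|\,|\vec u\,'|$, where $\vec u\,'$ is the spatial part of $u'$. The singular factors $\log|\vec u\,'|$ and $|\vec u\,'|^{-2}$ are now independent of $x$, and they are locally integrable because $n\ge3$. All other factors are smooth in $x$.

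By (6) and Fubini's theorem, $\mathcal LH_0=K$. By (2), $K(x)\in C$ for $x\ne0$. Since $K$ is homogeneous of degree $-2$, the values of $|x|^2K(x)$ form a compact subset of $C$.

The field $H_0$ is unbounded, because $H_0(sx)=H_0(x)+N\log s$ for $s>0$, where $N=\int N_uf\,du$. This growth is pure gauge. Set

$$\xi_a=\tfrac12N_{ab}x^b\log|x|,\qquad H_{ab}=(H_0)_{ab}-\partial_a\xi_b-\partial_b\xi_a .\tag{8}$$

Then $H$ is smooth off the origin and homogeneous of degree zero, and $\mathcal LH=K$.

Now let $g$ satisfy $C$ at an event $o$ with $\tau(o)>0$. Use normal coordinates at $o$, so that $g-\eta=O(|x|^2)$ and $\partial g=O(|x|)$. Choose a compact $Q\subset C$ containing a neighbourhood of $G(g)(o)$ and all values of $|x|^2K$, and take $e$ from (b). Choose a ball $V=\{|x|\le2r_0\}$ on which $\tau>0$, $G(g)\in Q$ and $|g-\eta|<e/2$. Let $0\le\chi\le1$ be smooth, supported in $V$, and equal to one for $|x|\le r_0$. For small $\delta>0$ define, on $M\setminus\{o\}$,

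$$g_N=g+h,\qquad h=\delta\chi H .\tag{9}$$

We have $|\partial^jh|=O(\delta|x|^{-j})$, with constants independent of $\delta$. By (3), the difference $G(g_N)-G(g)-\mathcal Lh$ is the sum of

$$
\begin{aligned}
\big(A(g_N)-A(\eta)\big)\partial^2h&=O\big((|x|^2+\delta)\,\delta|x|^{-2}\big),\\
\big(A(g_N)-A(g)\big)\partial^2g&=O(\delta),\\
B(g_N)(\partial g_N,\partial g_N)-B(g)(\partial g,\partial g)&=O(\delta+\delta^2|x|^{-2}).
\end{aligned}
$$

Also $\mathcal Lh=\delta\chi K+O(\delta)$, because $\chi$ is constant near $o$. Put $w=1+\delta\chi|x|^{-2}$. Since $|x|\ge r_0$ wherever $\chi<1$, all these errors are $O(\delta w)$. Thus

$$\frac{G(g_N)}{w}=\frac1w\,G(g)+\Big(1-\frac1w\Big)|x|^2K+O(\delta)\tag{10}$$

uniformly on $V\setminus\{o\}$. The first two terms on the right form a convex combination of elements of $Q$. By (b), $g_N$ satisfies $C$ throughout $V\setminus\{o\}$ when $\delta$ is small.

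## 4. STRENGTH AND VISIBILITY OF THE SINGULARITY

For $|x|\le\delta$, equation (10) gives

$$G(g_N)=\delta\big(K+O(\delta|x|^{-2})\big).\tag{11}$$

The trace of $K$ is at most $-c|x|^{-2}$, where $c$ denotes a positive constant that may change from line to line. So the scalar curvature is at least $c\,\delta|x|^{-2}$, and it diverges along every approach to $o$.

Consider any causal geodesic with past or future endpoint $o$. Let its affine parameter $\lambda$ increase away from $o$, and put $s=|x^0|$ and $v=ds/d\lambda$. Near $o$, causality gives $|dx/d\lambda|\le2v$ and $s\le|x|\le2s$. The Christoffel symbols are $O(\delta/s)$, so the geodesic equation gives $|d\log v/d\log s|\le\frac12$ for small $\delta$. Integrating $d\lambda=ds/v$, we find that the affine distance from $o$ is finite, with

$$\frac{2s}{3v}\le\lambda\le\frac{2s}{v}.\tag{12}$$

The Ricci tensor corresponding to $T=u\otimes u$ is $u\otimes u+\eta/(n-1)$. By the reversed Schwarz inequality, its value on an $\eta$-causal vector $X$ is at least $\frac{n-2}{n-1}\eta(u,X)^2>0$. The Ricci tensor corresponding to $K$ is therefore at least $c|X|^2/|x|^2$ on such vectors. By compactness the same holds on a slightly wider cone, which contains the causal vectors of $g_N$ near $o$. Equations (11) and (12) now give

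$$\liminf_{\lambda\to0}\ \lambda^2R_{ab}\frac{dx^a}{d\lambda}\frac{dx^b}{d\lambda}\ \ge\ c\,\delta>0 .\tag{13}$$

This is the strong curvature condition of Clarke and Królak [13], the usual criterion for strength in the sense of Tipler. Here it holds along every causal geodesic that meets the singularity.

To examine visibility, fix any event $q\in I^+(o)$ of the original spacetime before choosing $r_0$ and $\delta$. Pick $q'\in I^-(q)$ in the normal chart, on a future timelike geodesic from $o$. For small $r_0$ we have $\tau<\tau(q')$ on $V$, and all coordinate segments from $V$ to $q'$ are timelike for $g$. For small $\delta$ these segments, and $d\tau$, are timelike for $g_N$ too. A timelike curve from $q'$ to $q$ misses $V$. So $q$ is reached by a $g_N$-timelike curve with past endpoint $o$. It is also reached from every point of $V\setminus\{o\}$, after slightly bending any segment that passes through $o$.

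Let $I$ be the set of events reached by $g_N$-timelike curves with past endpoint $o$. It is an open future set, it contains $q$, and $\tau>\tau(o)$ on it. An observer who starts on $\Sigma$ and reaches $q$ or its future must therefore cross the boundary of $I$ at some event $z$.

Take timelike curves from $o$ to points of $I$ tending to $z$. They are past-inextendible in $M\setminus\{o\}$. By the limit curve lemma [14, Lemma 6.2.1], they have a past-inextendible causal limit curve ending at $z$ and lying in $\bar I$. This curve is a null geodesic, for otherwise $z\in I^+(\bar I)\subset I$. On it $\tau\ge\tau(o)$, so by (d) it accumulates only at $o$, and hence has past endpoint $o$. We have proved the following.

**Result 1.** *Let $g$ satisfy an admissible condition $C$ at an event $o$ to the future of $\Sigma$, and let $q\in I^+(o)$. There is a smooth metric $g_N$ on $M\setminus\{o\}$ which equals $g$ outside an arbitrarily small ball about $o$ and satisfies $C$ inside it. Its scalar curvature diverges at $o$. Every causal geodesic with endpoint $o$ is incomplete and obeys (13). Every observer travelling from $\Sigma$ to $q$, or to its future, receives a light ray from the singularity.*

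If $g$ is asymptotically flat and $o$ lies outside its black hole region, we may take $q$ in the asymptotic region, and the singularity is then globally naked. No new event horizon forms, since every point of the ball can signal to $q$.

The estimates are unaffected if we add to $g_N$ any smooth $h'$ supported in $V$ with $|\partial^jh'|\le\delta^2|x|^{-j}$ for $j\le2$. So the conclusion holds for an open set of modifications in this weighted norm.

## 5. COLLAPSING CORES

We turn to black holes. Let $\gamma(t)$, $0\le t\le L$, be a future timelike geodesic in $\{\tau>0\}$, parametrized by proper time, along which $g$ satisfies $C$. Fix $t_0\in(0,L)$. We treat two cases.

*Case I.* $L$ is finite and $C$ is any admissible cone.

*Case II.* $L=\infty$, $C$ is the null, weak or dominant cone, and the geometry is uniform along $\gamma$ in the following sense. Fermi coordinates cover a tube of fixed radius, in which $g$, $d\tau$ and their derivatives up to third order are bounded. On $\gamma$, the components of $G(g)$ stay in a compact subset of $C$, and those of $d\tau$ in a compact set of timelike covectors.

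These bounds are automatic in Case I. In Case II they hold, for example, if $\gamma$ is a geodesic orbit of a stationary Killing field and $\tau$ is Killing time, as at the centre of a static star.

The model for the core is the Lemaître–Tolman–Bondi metric

$$g_\epsilon=-dt^2+\frac{(\partial_rR)^2}{1-\kappa r^2}\,dr^2+R^2d\Omega_{n-1}^2,\qquad R=r\,\alpha(t,y),\quad y=r/\epsilon,\tag{14}$$

where, for constants $\mu>0$, $\nu$ and $\kappa$,

$$\dot\alpha^2=W(\alpha)\equiv\mu\alpha^{2-n}+\nu\alpha^2-\kappa,\qquad \ddot\alpha=\tfrac12W'(\alpha).\tag{15}$$

Its mass function is $F=R^{n-2}(\dot R^2+\kappa r^2)=\mu r^n+\nu R^n$. The source is a comoving perfect fluid of constant pressure, with

$$p=-\frac{n(n-1)}2\,\nu,\qquad \rho+p=\frac{n(n-1)\,\mu}{2\,\alpha^{n-1}(\alpha+y\,\partial_y\alpha)} .\tag{16}$$

In Case I, let $t_s(y)$ be smooth and nondecreasing, equal to $t_0$ for $y\le\frac12$ and to $3L$ for $y\ge1$. For $-L\le t\le2L$ and $t<t_s(y)$ take

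$$\alpha=S^{2/n},\qquad S=\frac{\sin\omega(t_s(y)-t)}{\omega},\qquad (\mu,\nu,\kappa)=\Big(\frac4{n^2},-\frac{4\omega^2}{n^2},0\Big),\tag{17}$$

with $0<8\omega L<\pi$. Then $\alpha^{n-1}(\alpha+y\partial_y\alpha)\le S^2+\frac2n\,y\,t_s'S$, which is bounded independently of $\omega$, while $0<p=O(\omega^2)$. We fix $\omega$ so small that $0<np<\rho$ everywhere. By (a), the model satisfies $C$.

In Case II take

$$(\mu,\nu,\kappa)=\Big(\frac2n,\frac{n-2}n,1\Big),\qquad \dot\alpha=(\alpha-1)\sqrt{W(\alpha)/(\alpha-1)^2}.\tag{18}$$

Here $W''>0$ and $W(1)=W'(1)=0$, so the differential equation is smooth for $\alpha>0$. The solution $\alpha=1$ is the Einstein static universe. A solution starting in $(0,1)$ reaches zero after a finite time $t_s$, which can have any positive value. Choose $\alpha(0,y)$ smooth and nondecreasing, equal to one for $y\ge1$, and constant with $t_s=t_0$ for $y\le\frac12$. By (16), $p<0<\rho+p$. Hence $|p|<\rho$, and the model again satisfies $C$.

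In both cases $\dot\alpha\le0$ and $\partial_y\alpha\ge0$, so $\partial_rR>0$ and no shells cross. For $y\ge1$, $\alpha$ is a function $a(t)$ that is bounded away from zero and bounded above by a constant $a_1$.

Introduce Cartesian coordinates $x\in\mathbb R^n$ with $|x|=R$, and put $\Theta=\dot\alpha/\alpha$. Then

$$g_\epsilon=-dt^2+|dx-\Theta x\,dt|^2+\kappa\,\frac{\big(x\cdot(dx-\Theta x\,dt)\big)^2}{\alpha^2-\kappa|x|^2}.\tag{19}$$

For $t<t_0$ this is smooth at $x=0$, since the inner shells are homogeneous. For $t\ge t_0$ the surviving shells all have $r>\epsilon/2$, and their radii $R$ extend down to zero. So $g_\epsilon$ is smooth on a tube of fixed radius with the set $Z=\{x=0,\ t\ge t_0\}$ removed.

For $|x|\ge a_1\epsilon$, the metric $g_\epsilon$ equals the homogeneous metric $g_*$ obtained by putting $\alpha=a$ and $\Theta=\Theta_*=\dot a/a$ in (19). Note that $g_*$ does not depend on $\epsilon$.

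We insert the model in two steps. Fix $0<t_1<t_2<t_3<t_0$. Let $\beta_1,\beta_2,\beta_3$ be smooth functions of $t$ that rise from zero to one within $(0,t_1)$, $(t_1,t_2)$ and $(t_2,t_3)$ respectively.

The first step makes a thin tube exactly homogeneous. Let $(\bar t,x)$ be Fermi coordinates along $\gamma$, and define $t$ by $\bar t=t+\frac12\Theta_*(t)|x|^2$. Then $g$ and $g_*$ both have the form
$$\eta-2\Theta_*\,x\cdot dx\,dt+O(|x|^2).$$
Their difference is $O(|x|^2)$ and its first derivatives are $O(|x|)$.

Let $\zeta$ rise smoothly from zero to one within $(1,2)$, and put $\chi=\zeta(\log|x|/\log b)$ for small $b>0$. Thus $\chi=1$ for $|x|\le b^2$ and $\chi=0$ for $|x|\ge b$, and $|\partial^j\chi|=O(|x|^{-j}/|\log b|)$ for $j=1,2$. Define

$$g_1=g+\beta_1\chi\,(g_*-g).\tag{20}$$

The error in (4) is $O(1/|\log b|)$. The tensors $G(g)$ and $G(g_*)$ are within $O(b)$ of their values on the axis, which lie in a compact subset of $C$. By (b), $g_1$ satisfies $C$ on the tube $V=\{t\ge0,\ |x|\le b\}$ for small $b$. It equals $g_*$ for $t\ge t_1$, $|x|\le b^2$. In Case I we end $V$ slightly after $t=L$.

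The second step replaces $g_*$ by $g_\epsilon$, with $\epsilon$ chosen after $b$ so that $a_1\epsilon<b^2$. The two metrics differ at order $\epsilon$, and we first remove this difference by a shift of time. For $t\le t_3$, $\alpha$ and $\Theta$ are fixed smooth functions of $(t,x/\epsilon)$. Hence

$$\psi(t,x)=\int_{|x|}^\infty(\Theta-\Theta_*)(t,R)\,R\,dR=\epsilon^2\,\Psi(t,x/\epsilon),\tag{21}$$

with $\Psi$ smooth, and $\psi=0$ for $|x|\ge a_1\epsilon$. For small $\epsilon$ the map $\Phi(t,x)=(t+(1-\beta_3)\psi,\,x)$ is a diffeomorphism. It is the identity for $t\ge t_3$ and for $|x|\ge a_1\epsilon$.

In the region $t_1\le t\le t_2$, $|x|\le a_1\epsilon$, the components of $\Phi^*g_\epsilon$ and $g_*$ are smooth functions of $(t,x/\epsilon,\epsilon)$. Both reduce to $\eta$ at $\epsilon=0$. By (19) and (21), the term of order $\epsilon$ in $\Phi^*g_\epsilon$ is
$$-2(\Theta x_i+\partial_i\psi)\,dx^idt=-2\Theta_*x_i\,dx^idt,$$
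which is also that of $g_*$. Therefore $h=\Phi^*g_\epsilon-g_*$ obeys $|\partial^jh|=O(\epsilon^{2-j})$ there, for $j\le2$. Define

$$g_B=g_1+\beta_2\,(\Phi^*g_\epsilon-g_*).\tag{22}$$

In the same region the error in (4) is $O(\epsilon)$. By (16), $G(\Phi^*g_\epsilon)$ and $G(g_*)$ are within $O(\epsilon)$ of a fixed compact subset of $C$. So $g_B$ satisfies $C$ there for small $\epsilon$. Everywhere else in the tube $g_B$ is either $g_1$ or isometric to the model. It thus satisfies $C$ on all of $V\setminus Z$.

We next locate the trapped region. For $t\ge t_0$ we have $r>\epsilon/2$, and so
$$\dot R^2\ge\mu(\epsilon/2)^nR^{2-n}+\nu R^2-1 .$$
Choose $R_\epsilon<\min(b^2,L-t_0)$ so small that $\dot R\le-2$ on $\mathcal B=\{t\ge t_0,\ 0<|x|\le R_\epsilon\}$. By (14), causal curves obey $|dR/dt-\dot R|\le1$. Hence

$$dR/dt\le-1\quad\text{along every causal curve in }\mathcal B.\tag{23}$$

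The spheres in $\mathcal B$ are therefore trapped. Every future-inextendible causal curve from a point of $\mathcal B$ with $t<L-R_\epsilon$ stays in $\mathcal B$ and reaches $Z$ within a time $R_\epsilon$.

The curvature operator of (14) is diagonal in the comoving frame, because there is no energy flux. So the Kretschmann scalar is a sum of squares, and it is at least the square of the tangential sectional curvature $F/R^n=\mu\alpha^{-n}+\nu$. Now $\alpha\le2R/\epsilon$ for $r\ge\epsilon/2$, and $\alpha=\alpha(t,0)$ for $r\le\epsilon/2$. Thus $\alpha\to0$, and the curvature diverges, on every approach to $Z$. In particular the curves just described cannot escape in any $C^2$ extension.

It remains to show that no part of $Z$ is visible, even locally. Put

$$\hat\tau=(1-\beta_1\chi)\,\tau+\beta_1\chi\,\tau(\gamma(t)).\tag{24}$$

Since $\tau-\tau(\gamma(t))=O(|x|)$, the differential $d\hat\tau$ is within $O(1/|\log b|)$ of a convex combination of $d\tau$ and a positive multiple of $dt$. So it is timelike for $g_1$, provided $b$ was chosen small. Where $g_B\ne g_1$, $\hat\tau$ is an increasing function of $t$ alone. There $dt$ is timelike, because $g_B$ is close to $\eta$ for $t\le t_3$ and is given by (19) afterwards.

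In Case II let $M_B=M\setminus Z$. In Case I let $M_B=\{\hat\tau<\tau(\gamma(L))\}\setminus Z$, which for small $b$ stays away from the end of the tube.

Suppose $\hat\tau$ were bounded below on a past-inextendible causal curve in $M_B$. By (d) the curve accumulates on $Z$, so $\hat\tau>\tau(\gamma(t_0))$ all along it. Whenever it is in the tube with $|x|\le R_\epsilon$, it therefore lies in $\mathcal B$. There $|x|$ increases towards the past, by (23). So the curve cannot accumulate on $Z$, which is a contradiction.

Every past-inextendible causal curve from $\{\hat\tau>0\}$ thus meets $\Sigma$. Since nothing was changed in $\{\tau\le0\}$, $\Sigma$ is a Cauchy surface for $M_B$. We have proved the following.

**Result 2.** *In Cases I and II there is a smooth, globally hyperbolic spacetime $(M_B,g_B)$ with Cauchy surface $\Sigma$, whose metric equals $g$ outside an arbitrarily thin tube about $\gamma$ and satisfies $C$ inside it. It contains an open region of trapped spheres from which every future-inextendible causal curve runs into a curvature singularity. Outside the tube it contains all of $M$ before the Cauchy surface $\tau=\tau(\gamma(L))$ in Case I, and all of $M$ in Case II.*

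This region lies in the black hole region of any asymptotically flat extension. In Case II, for an asymptotically flat stationary star, the exterior and its complete null infinity are untouched, and the region lies behind an event horizon of $M_B$ itself.

## 6. CAUCHY DATA AND THE EQUATION OF STATE

Complete initial data consist of a smooth Riemannian metric $\bar g$ on $\Sigma$, a second fundamental form $k$, and a spatial stress $T_{ij}$. The constraints give the energy and momentum densities, so the data determine all of $T_{ab}$ on $\Sigma$.

If $T_{ab}\in C$ everywhere on $\Sigma$, an evolution exists. For the metric $-dt^2+\bar g+2tk+t^2m$, with $m$ a symmetric tensor on $\Sigma$, one has at $t=0$

$$G_{ij}=m_{ij}-(\mathrm{tr}\,m)\,\bar g_{ij}+(\text{terms determined by }\bar g\text{ and }k).\tag{25}$$

So $G_{ij}=T_{ij}$ can be solved algebraically for $m$. The resulting metric satisfies $C$ in a neighbourhood of $\Sigma$, and we restrict it to the domain of dependence of $\Sigma$ there.

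If the data reach the boundary of $C$, as for a star surrounded by vacuum, we assume that one smooth evolution with $T_{ab}\in\bar C$ exists. This is plainly necessary for the conclusion below, and it can fail [15].

Now suppose $T_{ab}\in C$ at a single point $z\in\Sigma$. Then the evolution satisfies $C$ near $z$. Given $q\in I^+(z)$, choose $o$ close to $z$ on a timelike curve from $z$ to $q$. Applying Result 1 at $o$, and Result 2 to a short geodesic from $o$, gives our main conclusion.

**Result 3.** *Let $C$ be admissible, for instance any combination of the conditions (1). Consider smooth initial data in $n\ge3$ dimensions, with no symmetry assumed, such that $T_{ab}\in C$ at some point $z$. Suppose they have a smooth globally hyperbolic evolution with $T_{ab}\in\bar C$, which is automatic if $T_{ab}\in C$ on all of $\Sigma$. Then they have two further evolutions with $T_{ab}\in\bar C$, both identical with the first near $\Sigma$. One forms a strong curvature naked singularity, visible from any prescribed event of $I^+(z)$, as in Result 1. The other forms a black hole and no naked singularity, as in Result 2.*

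If $g$ is spherically symmetric, we may put $o$ and $\gamma$ at the centre and take $f$ and the cutoffs rotation invariant. Both metrics are then spherical. So for smooth clouds of positive density and nonnegative pressures, as considered in [1], both outcomes occur for each fixed velocity profile.

Some hypothesis such as strictness at one point is needed. By the conservation theorem [14, §4.3], a globally hyperbolic evolution of vacuum data that obeys the dominant energy condition is itself vacuum. It is then determined by the data, and flat data give neither outcome.

One may ask whether a much tighter restriction on the stresses would decide the end state. Let $\Pi(\rho)$ be smooth for $\rho>0$, with $|\Pi(\rho)|<\rho$ and $\Pi(\rho)/\rho\to0$ as $\rho\to\infty$. Dust is an example, and so are laws of Hagedorn type, with logarithmic growth at high density. For $0<\sigma<1$ consider the open condition on type I matter

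$$|p_i|<\rho,\qquad |p_i-\Pi(\rho)|<\sigma\rho .\tag{26}$$

It is not convex in general. Suppose the matter at $o$ is a perfect fluid with $\rho>0$ and $p=\Pi(\rho)$, and use normal coordinates in its rest frame, with $t=x^0$. Fix $\rho_*$ such that $|\Pi(\rho)|<\sigma\rho/2$ for $\rho\ge\rho_*$.

We first make the matter at $o$ dense and cold. For a quadratic form $\phi$,
$$G(e^{2\phi}g)=G(g)-(n-1)(\partial\partial\phi-\eta\,\Box\phi)\quad\text{at }o,$$
and the last term is an invertible linear function of $\phi$. So there is a smooth path of quadratic forms, starting at zero, along which (26) holds at $o$ and which ends with dust of density greater than $2\rho_*$ there. One raises $\rho$ along $p=\Pi(\rho)$ and then moves $p$ to zero. By compactness, (26) holds on a common neighbourhood of $o$ along the whole path.

We now use the local flexibility theorem [10], in the following special case. Suppose a smooth path of functions near a point solves an open condition on second order jets, and has constant first order jet at that point. Then its last member agrees near the point with a smooth solution that equals the first member outside any prescribed neighbourhood. This gives a conformal change of $g$, supported near $o$, which preserves (26) and the causal structure and produces the required dust at $o$.

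Next consider the open convex set
$$C_0=\{c\,(dt^2+Y):\ c>2\rho_*,\ |Y|<e_1\}.$$
For small $e_1$ its elements satisfy (26) relative to all metrics close to $\eta$. The set $C_0$ is preserved by multiplication by numbers $w\ge1$, and it contains a neighbourhood of the convex hull of each of its compact subsets. These are the only properties of $C$ used in (10), (20) and (22). It therefore suffices to place the model tensors in $C_0$.

In Section 3, take $f$ supported close to $e_0$ and multiply it by a large constant. Then $|x|^2K\in C_0$.

In Section 5, take a short geodesic from $o$ with initial velocity $e_0$. Use (17) with $\omega=0$, that is $S=t_s-t$, and with $t_s/L$ a fixed function of $y$. By (16) the model is dust of density at least $c/L^2$, which exceeds $2\rho_*$ for small $L$. So it satisfies (26) everywhere, and its stress tensor lies in $C_0$ in the gluing regions. This proves the following.

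**Result 4.** *Suppose that, at an event $o$ to the future of $\Sigma$, the matter is a perfect fluid with $\rho>0$ and $p=\Pi(\rho)$, where $\Pi$ is as above. For every $\sigma\in(0,1)$, the naked singularity of Result 1, and the black hole of Result 2 along a short geodesic, can each be produced within an arbitrarily small neighbourhood of $o$, with (26) holding wherever the metric is changed.*

## 7. CONCLUDING REMARKS

The freedom in the end state found in [1] depends neither on spherical symmetry, nor on adjusting the initial velocities, nor on using only the weak energy condition. Wherever matter satisfies an admissible energy condition strictly, it can be made to form either a black hole or a strong, visible singularity, without altering the data or the surrounding geometry. A censorship principle therefore cannot be obtained by combining such a condition with a genericity requirement on these data, since every one of them has a naked singular evolution.

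The results have three limitations. First, only a small part of the matter collapses in our evolutions, whereas the whole cloud does in the models of [1]. Second, the black hole is followed for infinite time only in Case II. In Case I it is followed up to a Cauchy surface later than the onset of the singularity, although no continuation can undo the trapping. Third, as in [1]–[3], no closed system of matter equations is imposed, so the results do not contradict cosmic censorship for a fixed, well posed matter model [16].

Result 4 shows how much rests on that last requirement, since for soft matter an arbitrarily small relative uncertainty in the pressures already permits both outcomes. Whether the same is true for $p=k\rho$ with $k>0$ is not decided by our argument.

## References

[1] P. S. Joshi and I. H. Dwivedi, Class. Quantum Grav. 16, 41 (1999); gr-qc/9804075.

[2] R. Goswami and P. S. Joshi, Phys. Rev. D 76, 084026 (2007).

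[3] P. S. Joshi, D. Malafarina and R. V. Saraykar, *Genericity aspects in gravitational collapse to black holes and naked singularities*, arXiv:1107.3749.

[4] K. N. Solanki, K. Mosani, O. Deshpande and P. S. Joshi, *Tipler naked singularities in N dimensions*, arXiv:2404.02940.

[5] B. C. Nolan, *Sectors of spherical homothetic collapse*, gr-qc/0010032.

[6] P. S. Joshi and A. Królak, Class. Quantum Grav. 13, 3069 (1996).

[7] D. Christodoulou, Ann. Math. 140, 607 (1994); Y. Guo, M. Hadžić and J. Jang, Ann. PDE 9, 4 (2023); I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Math. 198, 231 (2023).

[8] G. Lemaître, Ann. Soc. Sci. Bruxelles A 53, 51 (1933); R. C. Tolman, Proc. Natl. Acad. Sci. 20, 169 (1934); H. Bondi, Mon. Not. R. Astron. Soc. 107, 410 (1947). For the field equations in higher dimensions see [2].

[9] M. Gromov and H. B. Lawson, Ann. Math. 111, 423 (1980).

[10] C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, arXiv:1809.05703.

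[11] P. Hintz, *Gluing small black holes along timelike geodesics I: formal solution*, arXiv:2306.07409.

[12] A. N. Bernal and M. Sánchez, Lett. Math. Phys. 77, 183 (2006).

[13] C. J. S. Clarke and A. Królak, J. Geom. Phys. 2, 127 (1985).

[14] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press (1973).

[15] J. Glöckle, *Initial data sets with dominant energy condition admitting no smooth dec spacetime extension*, arXiv:2308.00643.

[16] R. M. Wald, *Gravitational collapse and cosmic censorship*, gr-qc/9710068.
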